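\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\vi}{\boldsymbol{i}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vet}{\boldsymbol{\eta}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vx}{\bar{\boldsymbol{x}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Higher-Level Bailey Lemma:\\ A Proof by Normal Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher-level Bailey lemma of Schilling and Warnaar rests on a hierarchy
of $(\Gamma,\Delta)$-pairs attached to the Lie algebra A$_{N-1}$. We give a
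short proof of their theorem for all values of its parameters. Both
sequences are obtained by applying shift operators to a single function on
$\Z^N$. Two of these operators satisfy $DY=qYD+1-q$, and the theorem follows
by normal ordering $D^BY^A$.
\end{abstract}

\section{Introduction}

Many identities of Rogers--Ramanujan type come from an observation of
Bailey~\cite{Bailey}, see also~\cite{Andrews}. If four sequences are related by
\begin{equation}\label{pairs}
\beta_L=\sum_{r=0}^L\frac{\alpha_r}{(q)_{L-r}(aq)_{L+r}}
\qquad\text{and}\qquad
\gamma_L=\sum_{r=L}^\infty\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}},
\end{equation}
then, subject to convergence, $\sum_L\alpha_L\gamma_L=\sum_L\beta_L\delta_L$.
Here $(a)_n=\prod_{j=0}^{n-1}(1-aq^j)$ for $n\ge0$, and $1/(q)_n=0$ for $n<0$.
One calls $(\alpha,\beta)$ a Bailey pair and $(\gamma,\delta)$ a conjugate
Bailey pair relative to $a$. The classical conjugate pair is
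\begin{equation}\label{classical}
\gamma_L=\frac{a^Lq^{L^2}}{(q)_{M-L}(aq)_{M+L}},\qquad
\delta_L=\frac{a^Lq^{L^2}}{(q)_{M-L}}.
\end{equation}

For $a=q^\ell$, Schilling and Warnaar~\cite{SW1,SW} showed that
\eqref{classical} is the case $N=1$ of a hierarchy depending on a level $N$,
a partition $\la$ and a further integer $k$. They proved this by a double
induction, checking two recurrences on each side of an identity between
multiple sums. Other approaches were found later. An iteration of Sears'
transformation gives the case of $k=0$ and empty $\la$~\cite{SWBurge}.
Conjugate pairs with $M=\infty$ have been obtained from configuration
sums~\cite{SWconj} and from Kostka polynomials~\cite{Warnaar}. For the full
statement we know of no proof besides the original one.

The proof given here starts from the following classical formula for the
$q$-Weyl algebra (see~\cite{Varvak} for normal ordering in this algebra).

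\begin{lemma}\label{lemWeyl}
If $DY=qYD+1-q$, then for integers $A,B\ge0$
\begin{equation}\label{weyl}
\frac{D^BY^A}{(q)_A(q)_B}=\sum_{j=0}^{\min(A,B)}
\frac{q^{(A-j)(B-j)}}{(q)_j(q)_{A-j}(q)_{B-j}}\,Y^{A-j}D^{B-j}.
\end{equation}
\end{lemma}

\begin{proof}
Iterating the relation gives $D^bY=q^bYD^b+(1-q^b)D^{b-1}$. Hence
$D^BY^A=\sum_jc_{A,j}Y^{A-j}D^{B-j}$, where $c_{0,j}=\delta_{j,0}$ and
$c_{A+1,j}=q^{B-j}c_{A,j}+(1-q^{B-j+1})c_{A,j-1}$. The coefficients claimed
in \eqref{weyl} obey this recurrence, because
$1-q^{A+1}=(1-q^{A+1-j})+q^{A+1-j}(1-q^j)$.
\end{proof}

Take $D=Y=1$, $A=M-L$, $B=M+L+\ell$ and $j=M-r$. Then \eqref{weyl} says
exactly that \eqref{classical} is a conjugate Bailey pair relative to
$q^\ell$. We will show that the whole hierarchy comes from \eqref{weyl} as
well, with $D$ and $Y$ acting on functions of $N$ integer variables.

The only other tool we need is the binomial theorem for $q$-commuting
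variables~\cite{Schutz,Koornwinder}, in its iterated form. If
$u_ru_p=t\,u_pu_r$ for all $p<r$, then
\begin{equation}\label{multinomial}
(u_1+\cdots+u_N)^k=\sum_{i_1+\cdots+i_N=k}
\frac{(t;t)_k}{(t;t)_{i_1}\cdots(t;t)_{i_N}}\,u_1^{i_1}\cdots u_N^{i_N},
\end{equation}
where all $i_p\ge0$ and $(t;t)_n=(1-t)\cdots(1-t^n)$.

Section~\ref{secpairs} states the theorem and section~\ref{secproof} proves
it. In section~\ref{secconc} we compare the argument with that of~\cite{SW}.

\section{The hierarchy of $(\Gamma,\Delta)$-pairs}\label{secpairs}

We keep the notation of~\cite{SW}.

\begin{definition}
Two sequences $\{\Gamma_{L,k}\}_{L,k\ge0}$ and $\{\Delta_{L,k}\}_{L\ge k\ge0}$
form a $(\Gamma,\Delta)$-pair relative to $a$ if, for all $L,k\ge0$,
\begin{equation}\label{GD}
\Gamma_{L,k}=\sum_{r=L+k}^\infty\frac{\Delta_{r,k}}{(q)_{r-L-k}(aq)_{r+L}}.
\end{equation}
\end{definition}

For integers $m$ and $n$ put
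\[
\qb{m+n}{n}'=\frac{(q^{n+1})_m}{(q)_m}\quad\text{if } m\ge0,
\qquad
\qb{m+n}{n}=\frac{(q)_{m+n}}{(q)_m(q)_n}\quad\text{if } m,n\ge0,
\]
and let both be zero otherwise. The two agree when $m+n\ge0$. The primed one
satisfies the $q$-Pascal rule
\begin{equation}\label{pascal}
\qb{m+n}{n}'=\qb{m+n-1}{n}'+q^m\qb{m+n-1}{n-1}'\qquad\text{for all } m,n\in\Z.
\end{equation}

Fix $N\ge1$. Bold letters are vectors with $N-1$ entries,
$\ve_1,\dots,\ve_{N-1}$ are the unit vectors, and $\ve_0=\ve_N=\boldsymbol0$.
The Cartan matrix of A$_{N-1}$ and its inverse are
\[
C_{j,p}=2\delta_{j,p}-\delta_{|j-p|,1},\qquad C^{-1}_{j,p}=\min(j,p)-jp/N.
\]
For a partition $\la$ with parts at most $N-1$, let $|\la|$ be the sum of its
parts and $\ve_\la=\ve_{\la_1}+\ve_{\la_2}+\cdots$. Given $k$ and $\vi$, put
$i_N=k-i_1-\cdots-i_{N-1}$. We write $\qb{k}{\vi}_t$ for the coefficient in
\eqref{multinomial}, which is taken to be zero if some $i_p$ is negative.

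\begin{theorem}[Schilling and Warnaar {\cite[theorem 1]{SW}}]\label{main}
Let $M,\ell\ge0$ and $N\ge1$ be integers, $\la$ a partition with parts at
most $N-1$, and $\sigma\in\{0,1\}$ such that $\ell+|\la|+\sigma N$ is even.
A $(\Gamma,\Delta)$-pair relative to $a=q^\ell$ is given by
\begin{align}
\Gamma_{L,k}&=\frac{a^{L/N+k}q^{L^2/N+kL}}{(q)_{M-L-k}(aq)_{L+M}}
\sum_{\vet,\vi}q^{-\vi C^{-1}(\vi+(2L+\ell)\ve_1)}\qb{k}{\vi}_{1/q}\notag\\
&\hspace{4.5cm}\times q^{\vet C^{-1}(\vet-\ve_\la)}
\prod_{j=1}^{N-1}\qb{\mu_j+\eta_j}{\eta_j}',\label{Gamma}\\
\Delta_{L,k}&=\frac{a^{L/N}q^{L^2/N-kL}}{(q)_{M-L}}
\sum_{\vn}q^{\vn C^{-1}(\vn-\ve_\la)}
\prod_{j=1}^{N-1}\qb{m_j+n_j}{n_j}.\label{Delta}
\end{align}
The vectors $\vmu$ and $\vm$ are determined by
\begin{align}
C\vmu+2\vet&=(M-L-k)\ve_1+(M+L+\ell)\ve_{N-1}+\ve_\la
-\sum_{j=1}^{N-1}(i_j+i_{j+1})\ve_j,\label{mueta}\\
C\vm+2\vn&=(2L+\ell)\ve_{N-1}+\ve_\la.\label{mn}
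\end{align}
The sum in \eqref{Delta} is over all $\vn\in\Z^{N-1}$ with
\begin{equation}\label{res}
\frac{2L+\ell-|\la|}{2N}-(C^{-1}\vn)_1\in\Z+\frac\sigma2,
\end{equation}
and that in \eqref{Gamma} is over all $\vet,\vi\in\Z^{N-1}$ such that
\eqref{res} holds with $\vn$ replaced by $\vet+\vi$.
\end{theorem}

For $N=1$ the vectors are empty and $(C^{-1}\vn)_1$ is read as $0$. For $k=0$
the theorem gives a conjugate Bailey pair, and Bailey's observation with
$M\to\infty$ turns this pair into the higher-level Bailey lemma of~\cite{SW}.

The sum in \eqref{Gamma} can have infinitely many non-zero terms. For example,
take $N=3$, $M=k=2$, $L=\ell=|\la|=\sigma=0$ and $\vi=(2,0)$. Then
$\vmu=(2b,0)$ contributes for every $b\ge0$. We therefore work with formal
Laurent series in $q^{1/4N}$, and check convergence below.

\section{Proof of theorem~\ref{main}}\label{secproof}

\subsection{One function for both sequences}

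Let $\eps_1,\dots,\eps_N$ be the unit vectors of $\Z^N$. For $x\in\Z^N$ put
\[
|x|=x_1+\cdots+x_N,\qquad \vx=(x_1-x_2,\dots,x_{N-1}-x_N),
\]
so that
\begin{equation}\label{Cx}
(C^{-1}\vx)_j=x_1+\cdots+x_j-j|x|/N.
\end{equation}
Define
\begin{equation}\label{F}
F(x)=q^{|x|^2/4N}\sum_{\vn}q^{\vn C^{-1}(\vn-\ve_\la)}
\prod_{j=1}^{N-1}\qb{m_j+n_j}{n_j}',\qquad C\vm+2\vn=\vx+\ve_\la,
\end{equation}
where the sum is over all $\vn\in\Z^{N-1}$ with
\begin{equation}\label{resF}
\frac{|x|+|\la|}{2N}+(C^{-1}\vn)_1\in\Z+\frac\sigma2.
\end{equation}
By \eqref{Cx} this condition makes $m_1$ an integer. The remaining $m_j$ are
then integers too, since, with $m_0=m_N=0$,
\begin{equation}\label{top}
2(m_j+n_j)=m_{j-1}+m_{j+1}+(\vx+\ve_\la)_j.
\end{equation}

To see that \eqref{F} converges, note that
$\vn C^{-1}(\vn-\ve_\la)$ differs from
$E(\vm)=\frac14\vm C\vm-\frac12\vx\vm$ by a constant. In a non-zero term all
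$m_j\ge0$. The $j$th binomial has order $m_j(m_j+n_j)-\binom{m_j}{2}$ in $q$
if $j$ lies in $J=\{j:m_j+n_j<0\}$, and order $0$ otherwise. By \eqref{top},
the term has order
\[
\text{const}+E(\vm')+\tfrac12\sum_{j\in J}\bigl(1+(\ve_\la)_j\bigr)m_j
+\tfrac12\sum_{j,\,j+1\in J}m_jm_{j+1},
\]
where $\vm'$ is $\vm$ with the entries indexed by $J$ set to zero. Since $C$
is positive definite, this tends to infinity with $\vm$.

On functions $f$ on $\Z^N$ we define, for $1\le p\le N$, the operators
\[
(S_pf)(x)=f(x+\eps_p),\qquad (R_pf)(x)=q^{-x_p-1}f(x+2\eps_p).
\]
Operators with different indices commute, and $R_pS_p=qS_pR_p$. For
$0\le j\le N$ put $K_j=R_{j+1}\cdots R_N$, so that $K_N=1$. The next lemma
contains all that we need to know about $F$.

\begin{lemma}\label{lemF}
We have $K_0F=F$, and $K_jF=(1-S_j^{-1}S_{j+1})F$ for $1\le j\le N-1$.
\end{lemma}

\begin{proof}
Adding $2$ to every entry of $x$ changes neither $\vx$ nor the condition
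\eqref{resF}. It therefore multiplies $F(x)$ by $q^{|x|+N}$, which is the
first claim.

For the second, apply \eqref{pascal} to the $j$th binomial in \eqref{F}. The
first resulting term has $m_j$ lowered by $1$. Replacing $x$ by
$x-\eps_j+\eps_{j+1}$ keeps $|x|$ and subtracts $C\ve_j$ from $\vx$, so these
terms add up to $(S_j^{-1}S_{j+1}F)(x)$.

The second term has $n_j$ lowered by $1$. Replacing $x$ by
$x'=x+2(\eps_{j+1}+\cdots+\eps_N)$ and $\vn$ by $\vn-\ve_j$ preserves both
$\vm$ and \eqref{resF}. So this is the term of $F(x')$ indexed by $\vn-\ve_j$,
multiplied by $q$ to the power
\begin{align*}
&m_j+\bigl(C^{-1}(2\vn-\ve_\la)\bigr)_j-C^{-1}_{j,j}+\frac{|x|^2-|x'|^2}{4N}\\
&\qquad=(C^{-1}\vx)_j-\frac{j(N-j)}N-\frac{(N-j)(|x|+N-j)}N
=-\sum_{p>j}(x_p+1),
\end{align*}
by \eqref{Cx}. These terms add up to $(K_jF)(x)$.
\end{proof}

\subsection{Normal ordering}

Put
\[
y_p=S_pK_p,\qquad z_p=S_p^{-1}K_{p-1},\qquad
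Y=\sum_{p=1}^Ny_p,\qquad Z=\sum_{p=1}^Nz_p,\qquad D=S_N^{-1}.
\]
Lemma~\ref{lemF} gives $y_jF=(S_j-S_{j+1})F$ and
$z_{j+1}F=(S_{j+1}^{-1}-S_j^{-1})F$ for $1\le j\le N-1$, while $y_NF=S_NF$ and
$z_1F=S_1^{-1}F$. Adding these equations we get
\begin{equation}\label{YZ}
YF=S_1F,\qquad ZF=DF.
\end{equation}
The operator $R_1$ does not occur in $Y$. The operator $R_N$, for which
$DR_N=qR_ND$, occurs exactly once in every $z_p$, and in every $y_p$ except
$y_N=D^{-1}$. Hence
\begin{equation}\label{comm}
S_1Y=YS_1,\qquad DY=qYD+1-q,\qquad DZ=qZD.
\end{equation}

The sum over $\vi$ in \eqref{Gamma} will come from expanding a power of $Y$.
Given $k$ and $\vi$, write $k_p=i_1+\cdots+i_p$, with $k_0=0$ and $k_N=k$.
Define $\xi\in\Z^N$ by $\xi_p=k_{p-1}+k_p$.

\begin{lemma}\label{lempower}
For every function $f$ on $\Z^N$ and every $k\ge0$,
\begin{equation}\label{power}
(Y^kf)(0)=\sum_{\vi}\qb{k}{\vi}_{1/q}q^{-k_1^2-\cdots-k_{N-1}^2}f(\xi)
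=q^{\binom k2}(Z^kf)(0).
\end{equation}
\end{lemma}

\begin{proof}
For $p<r$ we have $y_ry_p=q^{-1}y_py_r$ and $z_pz_r=q^{-1}z_rz_p$. By
\eqref{multinomial}, $Y^k$ and $Z^k$ are the sums, with coefficients
$\qb{k}{\vi}_{1/q}$, of
\[
y_1^{i_1}\cdots y_N^{i_N}=\prod_{p=1}^NR_p^{k_{p-1}}S_p^{i_p}
\qquad\text{and}\qquad
z_N^{i_N}\cdots z_1^{i_1}=\prod_{p=1}^N(S_p^{-1}R_p)^{i_p}R_p^{k_{p-1}},
\]
respectively. In one variable, $(R^cf)(x)=q^{-c(x+c)}f(x+2c)$ and
$(S^{-1}Rf)(x)=q^{-x}f(x+1)$. Therefore
\[
(R^cS^if)(0)=q^{-c^2}f(2c+i),\qquad
\bigl((S^{-1}R)^iR^cf\bigr)(0)=q^{-\binom i2-ci-c^2}f(2c+i).
\]
Use this in the $p$th variable with $c=k_{p-1}$ and $i=i_p$, and note that
$\sum_p\bigl(\binom{i_p}2+k_{p-1}i_p\bigr)=\binom k2$.
\end{proof}

\begin{lemma}\label{lemkey}
For all integers $A,B,k\ge0$,
\begin{equation}\label{key}
\frac{(Y^kD^BS_1^AF)(0)}{(q)_A(q)_B}=\sum_{j=0}^{\min(A,B)}
\frac{q^{-k(B-j)}\,(D^{A+B+k-2j}F)(0)}{(q)_j(q)_{A-j}(q)_{B-j}}.
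\end{equation}
\end{lemma}

\begin{proof}
By \eqref{YZ} and \eqref{comm}, $S_1^AF=Y^AF$ and $ZD^bF=q^{-b}D^{b+1}F$.
Iterating the second equation and using lemma~\ref{lempower}, we find
\begin{equation}\label{reduce}
(Y^cD^bF)(0)=q^{\binom c2}(Z^cD^bF)(0)=q^{-bc}(D^{b+c}F)(0)
\qquad(b,c\ge0).
\end{equation}
On the left of \eqref{key} replace $S_1^AF$ by $Y^AF$, and expand $D^BY^A$ by
lemma~\ref{lemWeyl}. Then apply \eqref{reduce} with $c=k+A-j$ and $b=B-j$.
\end{proof}

\subsection{Identification of $\Gamma$ and $\Delta$}

It remains to recognize \eqref{key} as \eqref{GD}. Both sides of \eqref{GD}
vanish if $L+k>M$, so we assume $L+k\le M$ and put
\[
A=M-L-k,\qquad B=M+L+\ell,\qquad s=2L+\ell.
\]

First take $x=-(2r+\ell)\eps_N$ with $r\ge0$. Then $\vx=(2r+\ell)\ve_{N-1}$,
so the $(\vm,\vn)$-system and the restriction in \eqref{F} are \eqref{mn} and
\eqref{res} with $L=r$. By \eqref{top}, $m_j+n_j\ge0$ whenever all entries of
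$\vm$ are non-negative, so the primes can be dropped. Thus
\begin{equation}\label{DeltaF}
q^{\ell^2/4N}\Delta_{r,k}=\frac{q^{-kr}}{(q)_{M-r}}\,(D^{2r+\ell}F)(0).
\end{equation}

Next, by lemma~\ref{lempower},
\[
(Y^kD^BS_1^AF)(0)=\sum_{\vi}\qb{k}{\vi}_{1/q}q^{-k_1^2-\cdots-k_{N-1}^2}F(x),
\qquad x=\xi+A\eps_1-B\eps_N.
\]
Let $\kappa=k_1+\cdots+k_{N-1}=N(C^{-1}\vi)_1$. For this $x$ we have
\[
\vx=A\ve_1+B\ve_{N-1}-\sum_{j=1}^{N-1}(i_j+i_{j+1})\ve_j,\qquad |x|=2\kappa-s.
\]
So, after renaming $(\vm,\vn)$ as $(\vmu,\vet)$, the system in \eqref{F} is
\eqref{mueta}, and \eqref{resF} is the restriction on $\vet+\vi$ in
theorem~\ref{main}. The formula for $C^{-1}$ gives
$\vi C^{-1}\vi=k_1^2+\cdots+k_{N-1}^2-\kappa^2/N$, whence
\[
\frac{|x|^2}{4N}-k_1^2-\cdots-k_{N-1}^2
=\frac{s^2}{4N}-\vi C^{-1}(\vi+s\ve_1).
\]
Comparing with \eqref{Gamma}, and using $(q)_\ell(aq)_n=(q)_{n+\ell}$, we obtain
\begin{equation}\label{GammaF}
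q^{\ell^2/4N}\Gamma_{L,k}
=q^{k(L+\ell)}(q)_\ell\,\frac{(Y^kD^BS_1^AF)(0)}{(q)_A(q)_B}.
\end{equation}

Finally, multiply \eqref{key} by $q^{k(L+\ell)}(q)_\ell$ and put $j=M-r$. Then
\[
A-j=r-L-k,\qquad B-j=r+L+\ell,\qquad A+B+k-2j=2r+\ell.
\]
By \eqref{DeltaF} and \eqref{GammaF} the result is \eqref{GD} multiplied by
$q^{\ell^2/4N}$. This proves theorem~\ref{main}.\qed

\section{Conclusion}\label{secconc}

We close by relating the proof to earlier work. Like the proof in~\cite{SW},
it comes down to the $q$-Pascal rule. The two equations \eqref{YZ} play the
part of the two telescopic expansions used there, a technique due to
Berkovich~\cite{Berkovich}. The recurrence in the proof of
lemma~\ref{lemWeyl} corresponds to the main recurrence of~\cite{SW}.
Three-term relations of the kind in lemma~\ref{lemF} are familiar from the
theory of $q$-supernomial coefficients~\cite{SWsuper}, and non-commuting
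variables have been applied to fermionic sums by Di Francesco and
Kedem~\cite{DFK}.

The simplification comes from separating the sum over $\vet$ from the sum
over $\vi$. In~\cite{SW} a product of $N-1$ binomials is twice expanded inside
the $(2N-2)$-fold sum \eqref{Gamma}. Each time both summation vectors are
shifted term by term, the exponents are recomputed, and the $q$-multinomials
are recombined. The other side is then shown to satisfy the same recurrences
and initial conditions. Here a single binomial is expanded, once, in
lemma~\ref{lemF}. The sum over $\vi$ is just the operator $Y^k$, and the
right-hand side of \eqref{GD} is produced by \eqref{weyl} without having to be
known in advance.

The argument also explains why $\la$ and $\sigma$ can be chosen freely. They
do not appear in the relations of lemma~\ref{lemF}, and the proof of
lemma~\ref{lemkey} uses nothing else about $F$. Every solution of those
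relations therefore gives a $(\Gamma,\Delta)$-pair relative to $q^\ell$
through \eqref{DeltaF} and \eqref{GammaF}, with $\Gamma_{L,k}=0$ for $L+k>M$.

\end{document}
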